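\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\Supply}{\mathsf{Supply}}
\newcommand{\LL}{\mathbf{L}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\begin{document}

\title{The ergodic decomposition at Martin-L\"of random points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article deals with the ergodic decomposition in computable measure theory. Let $P$ be a computable stationary measure on the infinite binary sequences. In every Martin-L\"of $P$-random sequence $x$ all words have limit frequencies, and these form a stationary measure $Q_x$. In 2011 M.~Hoyrup asked whether $Q_x$ must be ergodic and whether $x$ must be random for it. We show that both answers are negative. In fact, for every computable stationary measure $Q$ and every $\eta>0$ there are such a measure $P$ and a $P$-random sequence $x$ of effective dimension $0$ with $Q_x\geq(1-\eta)Q$. On the other hand, we prove that $Q_x$ is ergodic whenever the random sequence $x$ is Oberwolfach random or is computable from the halting problem.
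\end{abstract}

\section{Introduction}\label{sec:intro}

The ergodic decomposition is the standard tool for reducing questions on stationary processes to the ergodic case. It says that for a stationary measure $P$ the word frequencies in almost every sequence $x$ define an ergodic measure $Q_x$, and that $P$ is the average of these measures. For computable measures many almost-everywhere theorems of ergodic theory are known to hold at every Martin-L\"of random point, see for example \cite{Kuc85,Vyu98,Hoc09,BDHMS12,FGMN12,Hoy12}. Non-ergodic systems are treated in \cite{Vyu98,FT14,MNZ16,Vel26}. In particular, V'yugin \cite{Vyu98} has proved that $Q_x$ exists for every random $x$.

Hoyrup \cite{Hoy11,Hoy13} has asked whether the ergodic decomposition, too, holds at every random point. If $P$ is computable and stationary and $x$ is $P$-random, is $Q_x$ ergodic? Is $x$ random for $Q_x$? Is $Q_x$ random for the distribution $m_P$ of the ergodic components? He has obtained positive results under additional hypotheses, most notably for computable $m_P$, and has left the general problem open. In this article we solve it. There is one example for which all three answers are negative.

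Two steps in our proofs resemble an idea of Weihrauch and Tavana \cite{WT14}. They name a measurable set $A$ by lower bounds of the numbers $\mu(R\cap A)$, where $R$ runs through a countable ring. Because of the identity
\begin{equation}\label{eq:wt}
\mu(A\,\Delta\,R)=\mu(A)+\mu(R)-2\mu(A\cap R)\,,
\end{equation}
such a one-sided name yields a Cauchy name as soon as a single number, the total mass $\mu(A)$, is approximated from the other side. A similar principle appears in both directions of our problem. In the construction of the counterexample the total mass is known. Hence it suffices to produce lower bounds for $P$, and we may postpone indefinitely the decision which points belong to the same ergodic component. For the limit of the ergodic averages the corresponding number is in general not computable. But an identity like (\ref{eq:wt}) shows that it is the only missing information, and this leads to our positive results.

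In Section~\ref{sec:comp} we fix the notions of computability and randomness. Section~\ref{sec:erg} lists the facts from ergodic theory on which the proofs rely.

In Section~\ref{sec:pos} we prove, for every computable stationary $P$ and $P$-random $x$, that $Q_x$ is ergodic if $x$ is Oberwolfach random or $x\leq_T\emptyset'$. We also prove that $Q_x$ is ergodic whenever $x$ is $Q_x$-random. Together with a known observation on $m_P$, this shows that a counterexample to the first question settles the other two.

In Section~\ref{sec:tow} we explain how computable stationary measures arise from cutting and stacking.

Section~\ref{sec:main} contains the main result. For any computable stationary measure $Q$ and $\eta>0$ we construct $P$ and a $P$-random $x$ such that $Q_x\geq(1-\eta)Q$. If $Q$ is not ergodic and $\eta<1$, then $Q_x$ is not ergodic. Moreover, the entropy of $Q_x$ can be close to $1$ although $x$ has effective dimension $0$.

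In Section~\ref{sec:sum} we compare these results with the earlier ones.

\section{Computable measures and random points}\label{sec:comp}

Let $X:=\{0,1\}^\IN$. For a word $w$ let $[w]$ be the set of sequences beginning with $w$, and let $x|_n$ be the prefix of $x$ of length $n$. All measures are Borel probability measures. We write $\lambda$ for Lebesgue measure, $\emptyset'$ for the halting problem and $K$ for prefix-free Kolmogorov complexity. The effective dimension of $x$ is $\liminf_nK(x|_n)/n$.

A \emph{name} of a measure $P$ on $X$ is a list of all $(a,w,b)$ with $a,b\in\IQ$ and $a<P[w]<b$. The measure is \emph{computable} if it has a computable name. The following well-known fact is the simplest instance of the principle from the introduction.

\begin{lem}\label{lem:lower}
If there is a computable family of rational numbers $a_{w,s}$ with $\sup_sa_{w,s}=P[w]$ for all $w$, then $P$ is computable.
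\end{lem}

\begin{proof}
We have $P[w]=1-\sum_vP[v]$, where $v$ runs through the other words of length $|w|$. This gives the upper bounds.
\end{proof}

A set is \emph{effectively open} if it is the union of a computably enumerable family of cylinders (on the real line, of rational open intervals). A \emph{$P$-test} is a sequence of uniformly effectively open sets $U_k$ with $P(U_k)\leq2^{-k}$. It \emph{captures} the points of $\bigcap_kU_k$.

\begin{defi}\label{def:random}\leavevmode
\begin{enumerate}
\item For computable $P$, a point is (Martin-L\"of) \emph{$P$-random} if no $P$-test captures it.
\item For arbitrary $P$, a point is \emph{$P$-random} if there is a name $p$ of $P$ such that no $P$-test which is effective relative to $p$ captures it.
\item For computable $P$, a \emph{left-c.e.\ bounded test} is a sequence of uniformly effectively open sets $V_n$ with $P(V_n)\leq\beta-\beta_n$, where $(\beta_n)_n$ is a computable non-decreasing sequence of real numbers with finite limit $\beta$. A point is \emph{Oberwolfach $P$-random} if no such test captures it.
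\end{enumerate}
\end{defi}

Part (2) is equivalent to the definition by uniform tests \cite{BGHRS11,DM13}. It applies in the same way to a measure $m$ on the compact space of all measures on $X$. A name of $m$ then allows to compute the integrals of computable functions \cite{HR09}. The notion in (3) has been introduced for the uniform measure in \cite{BGKNT16}. It implies Martin-L\"of randomness and follows from weak $2$-randomness.

We need two standard facts on $\lambda$-random points of $[0,1]$, see \cite{Nie09}. First, the non-random points, which include the rational ones, are contained in effectively open sets of arbitrarily small measure. Second, if $(E_s)_s$ is a computable sequence of finite unions of rational intervals with $\sum_s\lambda(E_s)<\infty$, then a random point lies in only finitely many $E_s$ (\emph{Solovay's criterion}).

\section{Facts from ergodic theory}\label{sec:erg}

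Let $\sigma:X\to X$ be the shift. A measure is \emph{stationary} if it is preserved by $\sigma$. It is \emph{ergodic} if in addition every invariant Borel set has measure $0$ or $1$. For $h\geq1$ let $A_hf:=\frac1h\sum_{i<h}f\circ\sigma^i$.

\begin{defi}
A sequence $x$ is \emph{generic} if $Q_x[w]:=\lim_hA_h\one_{[w]}(x)$ exists for every word $w$. These numbers define a stationary measure $Q_x$, the \emph{limit measure} of $x$.
\end{defi}

If $x$ is generic, then every shift $\sigma^ix$ is generic and has the same limit measure.

\begin{thm}[see \cite{Shi96,Wal82}]\label{thm:classical}
Let $P$ be stationary and let $f$ be bounded and measurable.
\begin{enumerate}
\item $A_hf$ converges almost everywhere and in $L^2(P)$ to the orthogonal projection $f^*$ of $f$ onto the invariant functions. $P$ is ergodic iff $\one_{[w]}^*$ is almost everywhere constant for every $w$.
\item $\int_Ef\,dP\geq0$ for $E:=\{\sup_hA_hf>0\}$. Hence $P\{\sup_hA_hf>c\}\leq\frac1c\int f\,dP$ if $f\geq0$ and $c>0$.
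\item $P$-almost every $x$ is generic and has an ergodic limit measure.
\end{enumerate}
\end{thm}

The distribution of $Q_x$ under $P$ is denoted by $m_P$.

\begin{thm}[V'yugin \cite{Vyu98}]\label{thm:vyugin}
If $P$ is computable and stationary, then every $P$-random sequence is generic.
\end{thm}

We measure the failure of ergodicity by variances. For a word $w$ and a measure $P$ let
\[
f_{w,n}:=A_{2^n}\one_{[w]}\,,\qquad
v_{w,n}(P):=\int f_{w,n}^2\,dP-\Big(\int f_{w,n}\,dP\Big)^2\,.
\]
The number $v_{w,n}(P)$ can be computed from $w$, $n$ and a name of $P$.

\begin{lem}\label{lem:var}
Let $P$ be stationary. Then $v_{w,n}(P)$ is non-increasing in $n$, and its limit $v_w(P)$ satisfies
\begin{equation}\label{eq:gap}
\int(f_{w,n}-\one_{[w]}^*)^2\,dP=v_{w,n}(P)-v_w(P)\,.
\end{equation}
$P$ is ergodic iff $v_w(P)=0$ for all $w$.
\end{lem}

\begin{proof}
All $f_{w,n}$ have the integral $P[w]$. Since $f_{w,n+1}=\frac12(f_{w,n}+f_{w,n}\circ\sigma^{2^n})$, their $L^2$-norms do not increase. By Theorem~\ref{thm:classical}(1), $v_w(P)$ is the variance of $\one_{[w]}^*$, which gives the last statement. Finally, $\one_{[w]}^*$ is also the projection of $f_{w,n}$ onto the invariant functions, so (\ref{eq:gap}) is Pythagoras' theorem.
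\end{proof}

Equation (\ref{eq:gap}) is our counterpart of (\ref{eq:wt}): the one number $v_w(P)$ turns the averages into a Cauchy name of their limit. This property of the mean ergodic theorem is known from \cite{AGT10}.

\section{Sufficient conditions for ergodicity}\label{sec:pos}

Non-ergodicity of $Q_x$ can be observed along the orbit of $x$. In the next lemma the measure of this event is estimated by the maximal inequality, which has been used in a similar way for Birkhoff's theorem in \cite{MNZ16}.

\begin{lem}\label{lem:test}
Let $x$ be generic and let $Q_x$ be non-ergodic. Then there are a word $w$, a rational number $c>0$ and uniformly effectively open sets $V_n$ such that
\begin{enumerate}
\item $\sigma^ix\in V_n$ for all $i$ and $n$,
\item $P(V_n)\leq(v_{w,n}(P)-v_w(P))/c$ for all $n$ and every stationary measure $P$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:var} there are $w$ and a rational $c>0$ with $v_w(Q_x)>c$. Let
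\[
V_n:=\{y\mid(\exists h)\ A_h(f_{w,n}^2)(y)-(A_hf_{w,n}(y))^2>c\}\,.
\]
These sets are uniformly effectively open.

(1) For $y=\sigma^ix$ and $h\to\infty$ the expression in the definition of $V_n$ converges to $v_{w,n}(Q_x)\geq v_w(Q_x)>c$.

(2) The variance of finitely many numbers is at most their mean square deviation from any fixed number. For $P$-almost every $y$ the function $\one_{[w]}^*$, formed with respect to $P$, is constant along the orbit of $y$. Hence, up to a null set, $V_n$ is contained in $\{\sup_hA_h((f_{w,n}-\one_{[w]}^*)^2)>c\}$. Now apply Theorem~\ref{thm:classical}(2) and (\ref{eq:gap}).
\end{proof}

\begin{thm}\label{thm:pos}
Let $P$ be computable and stationary and let $x$ be $P$-random. Then $Q_x$ is ergodic in each of the following cases:
\begin{enumerate}
\item $x$ is Oberwolfach $P$-random,
\item $x\leq_T\emptyset'$.
\end{enumerate}
\end{thm}

\begin{proof}
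By Theorem~\ref{thm:vyugin}, $x$ is generic. Suppose that $Q_x$ is not ergodic, and take $w$, $c$ and $V_n$ from Lemma~\ref{lem:test}. The sequence $\beta_n:=(1-v_{w,n}(P))/c$ is computable and non-decreasing, and its limit $\beta$ satisfies $P(V_n)\leq\beta-\beta_n$.

(1) The sets $V_n$ form a left-c.e.\ bounded test which captures $x$, a contradiction.

(2) Call a word $u$ \emph{$k$-sparse} if $[u]\cap\sigma^{-i}[u]=\emptyset$ for $0<i<2^k$. This property is decidable, and $10^{2^k}$ has it. For $k$-sparse $u$ let
\[
B_{k,u,n}:=[u]\cap\bigcap_{i<2^k}\sigma^{-i}V_n\,.
\]
The sets $\sigma^{-i}B_{k,u,n}$ for $i<2^k$ are pairwise disjoint and contained in $\sigma^{-(2^k-1)}V_n$. Therefore,
\begin{equation}\label{eq:sparse}
P(B_{k,u,n})\leq2^{-k}(\beta-\beta_n)\,.
\end{equation}
Write $B_{k,u,n}$ effectively as the union of an increasing sequence of clopen sets, which we call its approximations.

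The sequence $x$ is not periodic, because $Q_x$ is not ergodic. So for every $k$ it has a shortest $k$-sparse prefix $u_k$. Since $x\leq_T\emptyset'$, by the limit lemma there is a computable family of words $u_{k,t}$ with $u_{k,t}=u_k$ for all large $t$. We may assume that every $u_{k,t}$ is $k$-sparse. Split $\IN$ into the maximal intervals on which $t\mapsto u_{k,t}$ is constant. For every such interval $J$, with first element $n$, and every $t\in J$, enumerate into a set $U_k$ all approximations of $B_{k,u_{k,n},n}$ whose measure is less than $2^{-k}(\beta_t-\beta_n+2^{-n})$.

The sets $U_k$ are uniformly effectively open. The interval $J$ contributes measure at most $2^{-k}(\sup_{t\in J}\beta_t-\beta_n+2^{-n})$. As the intervals are disjoint,
\[
P(U_k)\leq2^{-k}(\beta-\beta_0+2)\,.
\]
The last interval is infinite. If $n$ is its first element, then by (\ref{eq:sparse}) all approximations of $B_{k,u_k,n}$ are enumerated. By Lemma~\ref{lem:test}(1), $x\in B_{k,u_k,n}\subseteq U_k$. Hence a tail of $(U_k)_k$ is a $P$-test which captures $x$, a contradiction.
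\end{proof}

Next we relate the three questions from the introduction. For (1) we adapt the iteration from the proofs of effective recurrence in \cite{Kuc85,BDHMS12}. There the measure is assumed to be ergodic, whereas we only use the frequencies along the given point. Part (2) is essentially contained in \cite{Hoy11}.

\begin{thm}\label{thm:implies}\leavevmode
\begin{enumerate}
\item If $x$ is generic and $Q_x$-random, then $Q_x$ is ergodic.
\item If $P$ is stationary, then every $m_P$-random stationary measure is ergodic.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose that $Q:=Q_x$ is not ergodic. Fix any name of $Q$. All effectivity in this part of the proof is relative to it. We construct a $Q$-test which captures $x$. We may assume that $Q[u]>0$ for every prefix $u$ of $x$, since a null cylinder gives a test immediately.

For $k\geq1$ let $G_k$ be the set of all $y$ for which there is some $h\geq k$ with $|A_h\one_{[w]}(y)-Q[w]|<1/k$ for all words $w$ of length at most $k$. These sets are effectively open and decreasing, and they contain all shifts of $x$. A generic point of $\bigcap_kG_k$ has the non-ergodic limit measure $Q$. Hence $Q(\bigcap_kG_k)=0$ by Theorem~\ref{thm:classical}(3). Fix $G=G_k$ such that $Q(G)\leq1/4$. For a word $u$ let
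\[
g_u:=2Q[u]\cdot\one_G-\one_{[u]}\,,\qquad B_u:=[u]\cap\{\sup_hA_hg_u>0\}\,.
\]
The sets $B_u$ are uniformly effectively open. By Theorem~\ref{thm:classical}(2),
\[
Q(B_u)\leq2Q[u]\,Q(G)\leq Q[u]/2\,.
\]
If $u$ is a prefix of $x$, then $A_hg_u(x)\to2Q[u]-Q[u]>0$, hence $x\in B_u$.

Let $U_0:=X$. Given $U_k$, write it effectively as a disjoint union of cylinders $[u]$, and let $U_{k+1}$ be the union of the corresponding sets $B_u$. By induction, $Q(U_k)\leq2^{-k}$ and $x\in U_k$.

(2) Let $Q$ be stationary and not ergodic, say $v_w(Q)>c>0$ with $c\in\IQ$. Since $m_P$-almost every measure is ergodic, $\int v_{w,n}\,dm_P\to0$. From a name of $m_P$ we can find numbers $n_k$ with $\int v_{w,n_k}\,dm_P<c\,2^{-k}$. The sets $\{v_{w,n_k}>c\}$ form an $m_P$-test which captures $Q$.
\end{proof}

\section{Stationary measures by means of towers}\label{sec:tow}

We use the classical method of cutting and stacking \cite{Shi96}. It has been applied to algorithmic randomness, for example, in \cite{Vyu01,FT14,Vel26}.

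\begin{defi}\label{def:tower}\leavevmode
\begin{enumerate}
\item A \emph{tower} $W$ of height $h\geq1$ consists of a word $u=u_0\ldots u_{h-1}$ and a list $I_0,\ldots,I_{h-1}$ of pairwise disjoint intervals $[a,b)\subseteq[0,1)$ with rational endpoints. The intervals have a common positive length, the \emph{width} of $W$. The points of $I_i$ have the \emph{label} $u_i\ldots u_{h-1}$. We write $W$ also for the set $\bigcup_iI_i$.
\item \emph{Cutting} $W$ means dividing all its intervals in the same rational proportions. The pieces form towers with the word $u$, called \emph{slices}. \emph{Stacking} disjoint towers of equal width means concatenating their words and their lists.
\item \emph{Merging} finitely many disjoint towers means cutting them into slices of one common width and stacking all these slices. The \emph{$m$-th power} of $W$ is obtained by cutting $W$ into $m$ equal slices and stacking them. Its word is $u^m$.
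\item A \emph{configuration} is a finite set of towers which partition $[0,1)$.
\end{enumerate}
\end{defi}

Merging is possible because all widths are rational. We fix some computable way of doing it. For a non-empty word $w$ let $\occ_w(W)$ be the measure of the set of points of $W$ whose label begins with $w$. Thus
\begin{equation}\label{eq:occ}
\frac{\occ_w(W)}{\lambda(W)}=\frac{\text{number of occurrences of $w$ in $u$}}{h}\,.
\end{equation}
Cutting does not change labels, and stacking can only extend them. Therefore these operations never decrease the sum of $\occ_w$ over the towers involved.

\begin{lem}\label{lem:limit}
Let $(\mathcal C_s)_{s\in\IN}$ be a computable sequence of configurations such that $\mathcal C_{s+1}$ arises from $\mathcal C_s$ by cutting and stacking, and all towers of $\mathcal C_s$ have height at least $2^s$. Let $\pi(z)$ be the limit of the labels of $z$. Then:
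\begin{enumerate}
\item $\pi(z)$ is an infinite sequence for every $\lambda$-random $z$,
\item $P:=\lambda\circ\pi^{-1}$ is a computable stationary measure,
\item $\pi(z)$ is $P$-random for every $\lambda$-random $z$.
\end{enumerate}
\end{lem}

\begin{proof}
The widths of the towers of $\mathcal C_s$ sum up to at most $2^{-s}$.

(1) The points whose label in $\mathcal C_s$ has length at most $s$ form a set of measure at most $s2^{-s}$. Apply Solovay's criterion.

(2) By (1), $P$ is a probability measure on $X$. For non-empty $w$ the rational numbers $a_{w,s}:=\sum_{W\in\mathcal C_s}\occ_w(W)$ increase to $P[w]$. By Lemma~\ref{lem:lower}, $P$ is computable. Every occurrence of $w$ in a word, except one at the first position, is preceded by a letter. Hence $0\leq a_{w,s}-a_{0w,s}-a_{1w,s}\leq2^{-s}$, and so $P[w]=P[0w]+P[1w]$.

(3) Let $(U_k)_k$ be a $P$-test. Let $U_k'$ be the union of the interiors of all intervals, from all configurations, whose label $u$ satisfies $[u]\subseteq U_k$. By compactness these sets are uniformly effectively open, and $\lambda(U_k')\leq P(U_k)$. A random $z$ is irrational, so $\pi(z)\in U_k$ implies $z\in U_k'$. Therefore the test does not capture $\pi(z)$.
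\end{proof}

In order to describe a given measure by towers we need rational values. The routine proof of the next lemma is in the appendix.

\begin{lem}\label{lem:rational}
Let $Q$ be computable and stationary and let $0<c<1$ be rational. There is a stationary measure $Q'$ such that $w\mapsto Q'[w]$ is a computable function into $\IQ$ and $Q'[w]>c\,Q[w]$ for all $w$.
\end{lem}

\noindent\textbf{Up to and including Lemma~\ref{lem:chain}, $Q$ is a stationary measure for which $w\mapsto Q[w]$ is a computable function into the positive rational numbers.}

\begin{defi}
A \emph{reservoir} of order $s$ and measure $m$ is a family of disjoint towers which has, for every word $u$ of length $2^s$, one tower with word $u$ and width $m2^{-s}Q[u]$. For $m=0$ it is empty.
\end{defi}

\begin{lem}\label{lem:res}
Consider a reservoir of order $s$ and measure $m$.
\begin{enumerate}
\item Cutting the same fraction from each tower splits it into two reservoirs of order $s$.
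\item It can be turned effectively into a reservoir of order $s+1$ by cutting and stacking.
\item The sum of $\occ_w$ over its towers is at least $(1-|w|2^{-s})\,Q[w]\,m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is immediate from the definition.

(2) Cut the tower with word $u$ into slices of the widths $m2^{-s-1}Q[uv]$ and $m2^{-s-1}Q[vu]$, where $|v|=2^s$. By stationarity these widths sum up to $m2^{-s}Q[u]$. For every pair $(u,v)$ stack the two slices intended for the word $uv$.

(3) For $|w|>2^s$ there is nothing to prove. Otherwise, by stationarity, each of the $2^s-|w|+1$ possible positions of $w$ contributes $m2^{-s}Q[w]$.
\end{proof}

\section{Random points with non-ergodic limit measure}\label{sec:main}

We first explain the idea. If the tower of a point $z$ is merged with a much larger portion of the reservoir, then a long prefix of $\pi(z)$ will have roughly the statistics of $Q$. We want this to happen infinitely often for one random point $z$. But a portion that has left the reservoir cannot be put back. If every merger had a portion of its own, then the measures of the merged towers would have a finite sum, and by Solovay's criterion no random point would take part infinitely often.

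Therefore each portion must serve many mergers. Before it is delivered, it is lent in small pieces to other sets of candidate points, which use it for mergers of their own. They pass it on only when all their candidates have been covered by a fixed open set $U$ containing the non-random points. As $U$ is small, not all of them can finish, and the point $z$ is found among those which do not. The search for a call that never returns is reminiscent of the golden run method \cite[Chapter~5]{Nie09}.

\medskip
Fix an integer $k\geq1$ and let
\[
N:=4(k+2)\,,\qquad r:=\frac1{2kN}\,,\qquad\delta_0:=\frac1{1+r}\,.
\]
Let $U$ be an effectively open set with $\lambda(U)<r\delta_0$ which contains all non-random points of $[0,1]$. Write $U=\bigcup_sU_s$ for a computable increasing sequence of finite unions $U_s$ of rational open intervals.

The construction maintains a counter $s$, initially $0$, and a configuration. Some of its towers form a reservoir of order $s$. Some of the other towers belong to stocks.

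\begin{defi}\label{def:stock}\leavevmode
\begin{enumerate}
\item A \emph{stock} $S$ has a tower, from which slices are cut off in the course of time until possibly nothing is left. In addition it has three fixed data: a \emph{depth} in $\IN$, a rational \emph{rate} $\rho_S>0$, and a \emph{target} $C_S$, which is a finite union of rational intervals.
\item A \emph{tick} is the following operation. Increase $s$ by $1$. Bring the reservoir to order $s$ by Lemma~\ref{lem:res}(2), and replace every other tower by its $2^s$-th power. Call the resulting configuration $\mathcal C_s$.
\end{enumerate}
\end{defi}

A tick does not change the point set of any tower outside the reservoir, and such a tower keeps its name and its role.

\begin{defi}\label{def:supply}
For a finite list $\LL$ of distinct stocks and a rational number $\delta>0$, the procedure $\Supply(\LL,\delta)$ works as follows.
\begin{description}
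\item[Step 1.] If $\LL$ is empty, split off a reservoir of measure $\delta$ from the reservoir, merge its towers and return the result.
\item[Step 2.] Otherwise let $\LL=(\LL',S)$, where the last stock $S$ has depth $j$ and rate $\rho$. Cut off a slice $W$ of measure $\rho\delta$ from the tower of $S$. Let $C:=C_S\cap W$. We call $C$ the target of this call.
\item[Step 3.] If $C\subseteq U_s$, call $\Supply(\LL',\delta)$, merge its result with $W$ and return the merged tower.
\item[Step 4.] Otherwise call $\Supply(\LL',k\rho\delta)$ and merge its result with $W$ into a tower $W^+$. Then perform a tick.
\item[Step 5.] Let $\delta':=(1-k\rho)\delta$. Cut $W^+$ into $N$ slices $W_1,\ldots,W_N$ of equal measure. Create stocks $S_1,\ldots,S_N$, where $S_i$ has the tower $W_i$, depth $j+1$, rate $\lambda(W_i)/\delta'$ and target $C\cap W_i$. Call $\Supply((\LL',S_1,\ldots,S_N),\delta')$ and return its result.
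\end{description}
\end{defi}

The initial configuration $\mathcal C_0$ consists of a reservoir of order $0$ on $[0,\delta_0)$ and of the tower with the single interval $[\delta_0,1)$ and the word $0$. This tower has measure $r\delta_0$. It belongs to a stock $S_*$ of depth $0$, rate $r$ and target $[\delta_0,1)$. The construction is the run of the \emph{main call} $\Supply((S_*),\delta_0)$.

We must show that all steps can be carried out. A call $\Supply(\LL,\delta)$ is \emph{admissible} if the following holds at its start:
\begin{itemize}
\item[(a)] The depths along $\LL$ are non-decreasing, each depth occurs at most $N$ times, and every stock of depth $j$ in $\LL$ has rate at most $r2^{-j}$.
\item[(b)] The reservoir has measure at least $\delta$, and the tower of every stock $S$ in $\LL$ has measure at least $\rho_S\delta$.
\end{itemize}
The main call is admissible. By (a), the rates in the list of an admissible call sum up to at most $2Nr=1/k$.

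\begin{lem}\label{lem:calls}
All calls in the construction are admissible. If a call $\Supply(\LL,\delta)$ returns, then:
\begin{enumerate}
\item During the call, slices of total measure $\delta$ are cut off from the reservoir, and slices of total measure $\rho_S\delta$ from each stock $S$ in $\LL$. The result is built from exactly these slices by cutting and stacking. The other towers which existed at the start are changed only by ticks.
\item For each $S$ in $\LL$, all points of $C_S$ which are cut off from $S$ during the call lie in $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider an admissible call with non-empty list. By (b), Step~2 can be carried out. Since $k\rho\leq kr\leq1/2$, the subcall in Step~3 or Step~4 is admissible. Suppose that the subcall is made in Step~4, returns and satisfies (1). Then
\begin{equation}\label{eq:size}
\lambda(W^+)\leq\rho\delta+k\rho\delta\,(1+1/k)=(k+2)\,\rho\delta\,.
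\end{equation}
As $\delta'\geq\delta/2$, the new stocks have rate at most $2(k+2)\rho/N=\rho/2$. All depths in $\LL'$ are at most $j$. Hence the subcall in Step~5 satisfies (a). By (1) for the first subcall, measure at least $\delta'$ is left in the reservoir, and measure at least $\rho_{S'}\delta'$ in each stock $S'$ of $\LL'$. The tower of $S_i$ has measure exactly $\rho_{S_i}\delta'$. So (b) holds as well.

We now prove (1) and (2) for admissible calls which return, by induction on their running time. For the empty list they are clear. If the call returns in Step~3, they follow from the induction hypothesis and $C\subseteq U_s$. If it returns in Step~5, then by the preceding paragraph the induction hypothesis applies to both subcalls. Since $k\rho\delta+\delta'=\delta$, together they take the right amounts from the reservoir and from the stocks of $\LL'$, and (2) holds for these stocks. The second subcall uses up $S_1,\ldots,S_N$ completely. Therefore all of $W^+$ goes into the result, which gives (1), and $C=\bigcup_iC_{S_i}\subseteq U$, which gives (2) for $S$.

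With (1) proved, the first paragraph shows that every subcall of an admissible call is admissible, whether or not this call returns.
\end{proof}

\begin{lem}\label{lem:freq}
Suppose that a call starts with counter value $s$ and forms the tower $W^+$ in Step~4. Then immediately before the tick in this step, for every non-empty word $w$,
\[
\frac{\occ_w(W^+)}{\lambda(W^+)}\geq\frac k{k+2}\,(1-|w|2^{-s})\,Q[w]\,.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:calls}(1), the towers from which $W^+$ is built include reservoirs of total measure $k\rho\delta$, each of order at least $s$. By Lemma~\ref{lem:res}(3), $\occ_w(W^+)\geq(1-|w|2^{-s})\,Q[w]\,k\rho\delta$. Now use (\ref{eq:size}).
\end{proof}

\begin{lem}\label{lem:chain}
There is an infinite sequence of calls $e_0,e_1,\ldots$ such that every $e_j$ reaches Step~5, and the last stock in the list of $e_{j+1}$ is one of the stocks created by $e_j$.
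\end{lem}

\begin{proof}
If the main call returned, then by Lemma~\ref{lem:calls} the whole interval $[\delta_0,1)$ would lie in $U$. This is impossible because $\lambda(U)<r\delta_0$. A call which does not return has exactly one subcall which does not return. Thus we obtain an infinite chain $c_0,c_1,\ldots$ of non-returning calls, where $c_0$ is the main call and $c_{i+1}$ is called by $c_i$.

Let $\LL_i$ be the list of $c_i$ and $\ell_i$ its length. A call with empty list returns, hence $\ell_i\geq1$. The list $\LL_{i+1}$ arises from $\LL_i$ either by deleting the last stock (Steps~3 and~4) or by replacing it with $N$ new stocks (Step~5).

Call an index $i$ \emph{permanent} if $\ell_{i'}\geq\ell_i$ for all $i'>i$. The index $0$ is permanent. Let $i$ be permanent. Then $c_{i+1}$ is called in Step~5 of $c_i$, so the entries of $\LL_{i+1}$ at the positions $\ell_i,\ldots,\ell_{i+1}$ are the stocks created by $c_i$. Let $\ell:=\min_{i'>i}\ell_{i'}$, and let $i'>i$ be the least index with $\ell_{i'}=\ell$. Then $i'$ is permanent and $\ell_i\leq\ell\leq\ell_{i+1}$. All lists strictly between $\LL_i$ and $\LL_{i'}$ in the chain are longer than $\ell$, and only the last entry of a list is ever altered. Hence $\LL_{i'}$ consists of the first $\ell$ entries of $\LL_{i+1}$, and its last stock was created by $c_i$.

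Starting from $0$ and iterating the map $i\mapsto i'$ we obtain the calls $e_j$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
For every computable stationary measure $Q$ and every $\eta>0$ there are a computable stationary measure $P$ and a $P$-random sequence $x$ such that
\begin{enumerate}
\item $Q_x(A)\geq(1-\eta)\,Q(A)$ for all Borel sets $A$,
\item $x$ has effective dimension $0$,
\item $x\leq_T\emptyset'''$.
\end{enumerate}
\end{thm}

\begin{proof}
An inequality between measures which holds on the cylinders holds on all Borel sets. Therefore, by Lemma~\ref{lem:rational}, it suffices to consider a measure $Q$ with positive rational values as above and to prove, in place of (1), that $Q_x[w]\geq\frac k{k+2}Q[w]$ for all non-empty $w$. Here $k\geq1$ is arbitrary.

Run the construction. Each of the calls $e_j$ from Lemma~\ref{lem:chain} performs a tick. Hence $\mathcal C_s$ is defined for all $s$. This sequence is computable, and all towers of $\mathcal C_s$ have height at least $2^s$. Let $\pi$ and $P$ be given by Lemma~\ref{lem:limit}.

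Let $C_j$ be the target of $e_j$, let $s_j$ be the counter value at its start, and let $t_j$ be the counter value just after the tick in its Step~4. Then $s_j<t_j\leq s_{j+1}$. By Lemma~\ref{lem:chain}, $C_{j+1}\subseteq C_j$ and $C_j\not\subseteq U_{s_j}$. So the sets
\[
F_j:=\overline{C_j}\setminus U_{s_j}
\]
are non-empty, compact and decreasing. Let $z$ be the least point of $\bigcap_jF_j$. Then $z\notin U$, hence $z$ is $\lambda$-random. In particular $z$ is irrational, and therefore $z\in C_j$ for all $j$. Let $x:=\pi(z)$. By Lemma~\ref{lem:limit}, $x$ is $P$-random, and by Theorem~\ref{thm:vyugin} it is generic.

The tick which raises the counter to $t$ cuts each tower outside the reservoir into $2^t$ slices and stacks them. Let $E_t$ be the union of the last slices in these stacks. Then $\lambda(E_t)\leq2^{-t}$, so by Solovay's criterion $z\notin E_{t_j}$ for all large $j$.

Let $u_j$ be the word of the tower $W^+$ of $e_j$ immediately before the tick in its Step~4, and let $h_j:=|u_j|$. Then $h_j\geq2^{t_j-1}$. This tower contains $C_j$ and hence $z$. If $z\notin E_{t_j}$, then after the tick the label of $z$ consists of a suffix of $u_j$ followed by at least one full copy of $u_j$. Therefore,
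\begin{equation}\label{eq:rot}
x|_{h_j}\ \text{is a cyclic rotation of}\ u_j\quad\text{for all large}\ j\,.
\end{equation}

(1) A cyclic rotation destroys fewer than $|w|$ occurrences of $w$. By (\ref{eq:occ}), (\ref{eq:rot}) and Lemma~\ref{lem:freq}, for all large $j$,
\[
A_{h_j}\one_{[w]}(x)\geq\frac k{k+2}\,(1-|w|2^{-s_j})\,Q[w]-\frac{|w|}{h_j}\,.
\]
For $j\to\infty$ we obtain $Q_x[w]\geq\frac k{k+2}Q[w]$.

(2) The word $u_j$ can be computed from $t_j$ by running the construction. By (\ref{eq:rot}), for large $j$ the word $x|_{h_j}$ is determined by $t_j\leq1+\log_2h_j$ and one number below $h_j$. Hence $K(x|_{h_j})=O(\log h_j)$.

(3) The oracle $\emptyset'$ decides which calls return, so it computes the chain $(c_i)_i$ in the proof of Lemma~\ref{lem:chain}. Hence $\emptyset''$ computes the minima $\ell$ in that proof, the calls $e_j$ and the rational numbers $\min F_j$. These converge to $z$. Therefore $x\leq_Tz\leq_T\emptyset'''$.
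\end{proof}

\begin{cor}\label{cor:main}
For every $\varepsilon>0$ there are a computable stationary measure $P$ on $\{0,1\}^\IN$ and a Martin-L\"of $P$-random sequence $x$ such that
\begin{enumerate}
\item $Q_x$ is not ergodic,
\item $x$ is not $Q_x$-random, and $Q_x$ is not $m_P$-random,
\item $x$ has effective dimension $0$, but the entropy of $Q_x$ is greater than $1-\varepsilon$ bits per letter,
\item all shifts of $x$ lie in one effectively open set $V$ with $Q_x(V)<\varepsilon$.
\end{enumerate}
\end{cor}

\begin{proof}
Choose a rational $\eta\in(0,1)$ with $(1-\eta)^2>1-\varepsilon$. Let $B$ be the uniform Bernoulli measure and $D$ the point mass at $000\ldots$. Apply Theorem~\ref{thm:main} to $\eta$ and $Q:=(1-\eta)B+\eta D$.

(1) The set of sequences with only finitely many letters $1$ is invariant. This set and its complement have positive measure for $Q$, hence also for $Q_x$.

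(2) This follows from (1) and Theorem~\ref{thm:implies}.

(3) $Q_x$ is a convex combination of $B$, with weight $(1-\eta)^2$, and some other stationary measure. Entropy is a non-negative affine function of the measure \cite{Wal82}, and $B$ has entropy $1$.

(4) Apply Lemma~\ref{lem:test}. Its part (2), for the measure $Q_x$, gives $Q_x(V_n)\to0$.
\end{proof}

\section{Summary and concluding remarks}\label{sec:sum}

For a computable stationary measure $P$, Martin-L\"of randomness of $x$ guarantees that the limit measure $Q_x$ exists. It does not guarantee that $Q_x$ is ergodic, that $x$ is random for $Q_x$, or that $Q_x$ is random for $m_P$. Oberwolfach randomness guarantees ergodicity for every such $P$.

The positive results in \cite{Hoy11,Hoy13} restrict the measure, whereas Theorem~\ref{thm:pos} restricts only the point. If $m_P$ is computable, then so is $v_w(P)=\int(Q[w]-P[w])^2\,dm_P(Q)$. In this case a computable subsequence of the sets $V_n$ from Lemma~\ref{lem:test} is a $P$-test, and we recover Hoyrup's theorem that $Q_x$ is ergodic for all random $x$. Consequently, for the measure $P$ of Corollary~\ref{cor:main} some number $v_w(P)$ is not computable. Computable measures with non-computable decomposition were known before \cite{Vyu98,Hoy13}. The new feature of our example is that the decomposition fails at an individual random point.

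For a computable ergodic measure $P$, every random sequence has complexity rate equal to the entropy of $P$ \cite{Vyu98,Hoc09,Hoy12}, and its orbit visits every effectively open set $V$ with frequency $P(V)$ \cite{BDHMS12,FGMN12}. One might expect both theorems to extend to non-ergodic measures with $Q_x$ in place of $P$. By Corollary~\ref{cor:main}(3) and (4), both extensions are false.

A related phenomenon has been found by Bauwens \cite{Bau17}. For a computable measure on pairs, one half of a random pair need not be random for the conditional measure given the other half. His example concerns conditioning on a coordinate and involves no dynamics. For the ergodic decomposition, Theorem~\ref{thm:pos}(2) shows that the most familiar random points, such as the leftmost points of effectively closed sets, always have ergodic limit measures. Our counterexample is computable from $\emptyset'''$. We do not know whether there is one which is computable from $\emptyset''$.

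\section{Appendix: Proof of Lemma~\ref{lem:rational}}

We define rational numbers $Q'[w]>c\,Q[w]$ by induction on $|w|$ in such a way that
\begin{equation}\label{eq:cons}
Q'[v]=Q'[v0]+Q'[v1]=Q'[0v]+Q'[1v]
\end{equation}
for all words $v$. The empty word gets the value $1$.

Suppose that the values for $|w|\leq\ell$ have been defined and that (\ref{eq:cons}) holds for $|v|<\ell$. Then the numbers $d(w):=Q'[w]-c\,Q[w]$ are positive and satisfy the same equations. We extend $d$ to the words of length $\ell+1$. For $\ell=0$ let $d(0):=d(1):=(1-c)/2$. For $\ell\geq1$, letters $a,b$ and $|v|=\ell-1$ let
\[
d(avb):=\frac{d(av)\,d(vb)}{d(v)}\,.
\]
Then $\sum_bd(avb)=d(av)$ and $\sum_ad(avb)=d(vb)$. Hence the numbers $d(w)+c\,Q[w]$ for $|w|=\ell+1$ are a real solution of the equations (\ref{eq:cons}) for the words of length $\ell$, and they satisfy the required strict inequalities.

These equations form a linear system with rational coefficients, so its rational solutions are dense among the real ones. Therefore some rational solution satisfies the strict inequalities. Since $Q$ is computable, such a solution can be found by search. By (\ref{eq:cons}), the numbers $Q'[w]$ define a stationary measure. \qed

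\end{document}
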